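\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Upper curvature bounds in the transportation metric}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klartag and Kolesnikov proved that the solution $\Phi$ of the hyperbolic toric K\"ahler-Einstein equation on a proper convex domain defines a metric measure space with non-positive Bakry-\'Emery tensor. We strengthen their inequality by a remainder which contains the full curvature tensor and derivatives of $\Phi$ of all orders. Its coefficients do not depend on the dimension and have the optimal factorial decay. We also show that the nullity of the Bakry-\'Emery tensor equals the number of conical factors of the domain. For the elliptic equation the same authors conjectured that the simplex maximizes the Ricci curvature, and proved this in the plane. We disprove the conjecture in every dimension $n\ge3$, by means of a polytope whose Ricci curvature is not bounded from above.
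\end{abstract}

\maketitle

\section{Introduction}

A convex solution of the toric K\"ahler-Einstein equation
\begin{equation}\label{KE}
e^{-\alpha\Phi}=\det D^2\Phi
\end{equation}
determines a Riemannian metric $h=D^2\Phi$ and a measure $\mu=e^{-\alpha\Phi}dx$. We study upper bounds for the Ricci tensor $\Ric$ of $h$ and for the Bakry-\'Emery tensor $\Ric_\mu$ of $(h,\mu)$. Only the sign of $\alpha$ matters, since these bilinear forms do not change when $\Phi$ is rescaled.

In the hyperbolic case we take $\alpha=-2$. Let $\Omega\subset\RR^n$ be a proper convex domain, that is, an open convex set containing no line. By a theorem of Cheng and Yau \cite{CY} (see also \cite{Fox}), equation (\ref{KE}) has a unique convex solution on $\Omega$ which tends to $+\infty$ at $\partial\Omega$, and its metric is complete. We call it the potential of $\Omega$. The main result of Klartag and Kolesnikov \cite{KK1} is
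\begin{equation}\label{KK}
\Ric_\mu\le0 .
\end{equation}
For cones this is Calabi's theorem on hyperbolic affine spheres \cite{Cal}.

We improve (\ref{KK}) as follows. Below $D^k\Phi$ is the tensor of partial derivatives of order $k$, while the connection $\nabla$, the curvature tensor $R$ and the Hilbert-Schmidt norm $|\cdot|$ are those of $h$.

\begin{theorem}\label{main}
There is a universal constant $c>0$ such that for every $n$, every proper convex domain $\Omega\subset\RR^n$ and every tangent vector $v$,
$$
\Ric_\mu(v,v)\le -c\,|R(\cdot,v)|^2-\sum_{k=3}^\infty\frac{c^k}{(k!)^2}\,|\nabla_vD^k\Phi|^2 .
$$
\end{theorem}

The decay $(k!)^{-2}$ cannot be improved, even for an interval (Remark \ref{opt}). Inequality (\ref{KK}) is used in the proof.

For a tensor $X$ with at least two indices, every division of the indices into two non-empty groups turns $X$ into a linear operator. Let $\|X\|$ be the largest of the resulting operator norms with respect to $h$. Then (\ref{KK}) is equivalent to $\|D^3\Phi\|\le2$. The first step towards Theorem \ref{main} extends this bound to all orders.

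\begin{theorem}\label{deriv}
There is a universal constant $C$ such that the potential of every proper convex domain satisfies $\|D^k\Phi\|\le C^k k!$ for all $k\ge3$.
\end{theorem}

Bizeul, Klartag and Lehec \cite{BKL} recently proved a bound of similar shape for the cumulants of a log-concave measure, with one index in the first group. Their proof uses stochastic localization. Ours uses the maximum principle, in the manner of Bando's proof of analyticity for the Ricci flow \cite{Ban}. We do not obtain the best constants, apart from the sharp fourth-order inequality of Proposition \ref{quartic}.

Next we describe all cases of equality in (\ref{KK}). Let $m(\Omega)$ be the largest $m\geq 0$ such that $\Omega$ is affinely equivalent to $\Omega_0\times\Omega_1\times\dots\times\Omega_m$, where $\Omega_1,\dots,\Omega_m$ are cones of positive dimension and $\Omega_0$ may be a point.

\begin{theorem}\label{null}
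The kernel of $\Ric_\mu$ has dimension $m(\Omega)$ at every point. In particular, $\Ric_\mu$ is negative definite everywhere unless $\Omega$ has a conical factor.
\end{theorem}

\begin{corollary}\label{sphere}
The hyperbolic affine sphere asymptotic to a proper convex cone $\Omega\subset\RR^n$, $n\ge2$, has negative definite Ricci tensor if and only if $\Omega$ is not a product of two cones of positive dimension.
\end{corollary}

Tamburelli \cite[Theorem D]{Tam} proved that a null direction forces the cone to split when its projectivization admits a discrete cocompact group of automorphisms. We need no group action, and $\Omega$ need not be a cone.

In the elliptic case we take $\alpha=1$. Now $\Phi$ is defined on $\RR^n$, and its gradient image is the interior of a given convex body $K$ with barycenter at the origin. Here $\Ric_\mu\ge h/2$. As the counterpart of (\ref{KK}), Klartag and Kolesnikov \cite[Conjecture 1.1]{KK2} proposed the inequality
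\begin{equation}\label{conj}
\Ric\le\frac{n-1}{4(n+1)}\,h ,
\end{equation}
which is an equality for the simplex. They proved it for $n=2$. We show that in higher dimensions it fails, and that no other constant works.

\begin{theorem}\label{counter}
For every $n\ge3$ there is a polytope $K\subset\RR^n$ with barycenter at the origin such that
$$
\sup_{x\in\RR^n}\ \sup_{|v|=1}\Ric_x(v,v)=+\infty .
$$
For $n=3$ one can take a polytope with five vertices.
\end{theorem}

The example is a pyramid over a square whose base is slightly folded along a diagonal. The fold produces a slowly decaying, sign-changing term in the expansion of $\Phi$ at the apex.

\section{Notation and preliminary results}

In Sections 2--5, $\Phi$ is the potential of a proper convex domain. The letters $C,c$ denote positive universal constants which may change from line to line. We compute in an $h$-orthonormal frame $\{e_p\}$, sum over repeated indices, and identify bilinear forms with operators. Put
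$$
X_k=D^k\Phi,\qquad A=\tfrac12X_3,\qquad B=\nabla A .
$$
These tensors are totally symmetric. A subscript means that a vector is inserted. Thus $A_u$ and $B_{uv}$ are symmetric operators, while $B_v$ and $R_v=R(\cdot,v)$ have three indices. The following formulas are taken from \cite[Section 2]{KK1}.

\begin{enumerate}
\item The connection is $\nabla_u=D_u+A_u$, where $D$ is the flat connection. Hence
\begin{equation}\label{nablaX}
\nabla_uX_k=X_{k+1}(u,\cdot,\dots,\cdot)-\sum_{i=1}^kX_k(\cdot,\dots,A_u\,\cdot,\dots,\cdot),
\end{equation}
with $A_u$ acting on the $i$-th index.
\item The curvature is $R(u,v)=-[A_u,A_v]$.
\item With $G=A_pA_p$ and $T=I-G$ one has $\Ric_\mu=-T$.
\item The weighted Laplacian is $L=\nabla_p\nabla_p+\nabla_{\nabla\Phi}$. On functions, $Lf=\Phi^{ij}f_{ij}$.
\item Differentiation of (\ref{KE}) gives $\tr A_u=\Phi_u$ and $\Phi_{ppij}=2\delta_{ij}+4G_{ij}$.
\end{enumerate}

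Inequality (\ref{KK}) says that $0\le T\le I$, or equivalently $\|A\|\le1$. In the present notation, Lemma 3.3 and Proposition 3.4 of \cite{KK1} read
\begin{align}
(LA)_u&=-A_{Tu}+[A_p,[A_p,A_u]],\label{LA}\\
LT&=2T-2T^2-2\Sigma,\qquad \Sigma(v,v)=|B_v|^2+|R_v|^2.\label{LT}
\end{align}

The next lemma is the reason why the dimension does not enter our estimates. Compare \cite{MS} for bounds of this kind.

\begin{lemma}\label{contr}
Let $X*Y$ be obtained by contracting one or more indices of $X$ with indices of $Y$. If $Y$ keeps a free index, then $|X*Y|\le|X|\,\|Y\|$. If both tensors keep a free index, then $\|X*Y\|\le\|X\|\,\|Y\|$.
\end{lemma}

\begin{proof}
For the first claim, view $Y$ as an operator from its contracted indices to its free ones. For the second, divide the free indices into inputs and outputs. One of the tensors, say $X$, has an input while the other has an output. Regard the contracted indices as outputs of $X$ and inputs of $Y$. Then $X*Y=(I\otimes Y)(X\otimes I)$.
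\end{proof}

Note also that symmetrization increases neither norm.

\begin{lemma}\label{finite}
Each $X_k$, $k\geq 3$, and each of its covariant derivatives is bounded on $\Omega$.
\end{lemma}

\begin{proof}
Choose affine coordinates centered at $x\in\Omega$ with $h(x)=I$. Since $\|A\|\le1$, the function $\Phi$ is self-concordant. So the ball of radius $1/2$ lies in $\Omega$, and $\frac14I\le D^2\Phi\le4I$ on it \cite[Theorem 2.1.1]{NN}. Also $|\nabla\Phi(x)|\le\sqrt n$. On this ball $u=\Phi-\Phi(x)$ is therefore bounded in $C^3$ in terms of $n$, and it solves $\log\det D^2u=2u$. Apply the Schauder estimates and (\ref{nablaX}).
\end{proof}

\begin{lemma}\label{maxp}
Let $\Theta$ be a smooth field of homogeneous polynomials on a tensor bundle over $\Omega$, bounded on unit tensors. Then there are unit tensors $\xi_j$, each maximizing $\Theta$ on the unit sphere of its fiber, such that
$$
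\Theta(\xi_j)\to\sup_{|\xi|=1}\Theta(\xi),\qquad \limsup_j\,(L\Theta)(\xi_j)\le0 .
$$
\end{lemma}

\begin{proof}
Subtract from $\Phi$ its tangent affine function at some point. The resulting function $\varrho\ge0$ has compact sublevel sets in $\Omega$, and $L\varrho=n$. Let $\xi_j$, at the point $x_j$, maximize $\Theta-\varrho/j$. Extend $\xi_j$ by parallel transport along the geodesics issuing from $x_j$. Then $\nabla\xi_j=0$ and $L\xi_j=0$ at $x_j$, so $(L\Theta)(\xi_j)\le n/j$.
\end{proof}

\section{Laplacians of higher order tensors}

All the tensors $LX_k$ can be computed at once. For a small tangent vector $z$ at $x$ put
\begin{gather*}
E(z)=\Phi(x+z)-\Phi(x)-D\Phi(x)z,\\
Y(z)=D^2\Phi(x+z),\qquad Z(z)=(I-A_z)\,Y(z)\,(I-A_z).
\end{gather*}
Let $Y_j$ and $Z_j$ be the homogeneous parts of degree $j$ in $z$. Then
$$
Y_j=\frac1{j!}X_{j+2}(z,\dots,z,\cdot,\cdot),\quad Y_1=2A_z,\quad Z_1=0,\quad Z_2=Y_2-3A_z^2 .
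$$

\begin{proposition}\label{gen}
The following identity of formal power series in $z$ holds:
\begin{multline*}
\sum_{k\ge2}\frac{(LX_k)(z,\dots,z)}{k!}=2E-DE(z)\,Tz\\
+\sum_{m\ge2}\frac1m\Bigl((-1)^m\tr(Z-I)^m-2\tr A_z^m\Bigr).
\end{multline*}
\end{proposition}

\begin{proof}
Take affine coordinates with $h(x)=I$, and extend $z$ to a vector field as in Lemma \ref{maxp}. The left-hand side is then the Taylor series of $L$ applied to the function $\Phi(x+z(x))-\Phi(x)-D\Phi(x)z(x)$.

At the given point $\partial_pz=-A_ze_p$ and $\partial_p(\partial_pz+A_pz)=0$. Moreover,
$$
\partial_p\bigl(\tfrac12\Phi^{ik}\Phi_{kpj}\bigr)=\tfrac12\Phi_{ppij}-2G_{ij}=\delta_{ij}.
$$
Hence $\partial_p\partial_pz=-z+Gz=-Tz$. By the chain rule,
\begin{align*}
L\bigl[\Phi(x+z(x))\bigr]&=\tr Z-D\Phi(x+z)\,Tz,\\
L\bigl[D\Phi(x)z(x)\bigr]&=2\tr A_z-2\tr A_z-D\Phi(x)\,Tz .
\end{align*}
Since $L\Phi=n$, the left-hand side equals $\tr(Z-I)-DE(z)\,Tz$.

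Equation (\ref{KE}) gives $\log\det Y=2E+2\tr A_z$, so that
$$
\log\det Z=2E-2\sum_{m\ge2}\frac1m\tr A_z^m .
$$
It remains to expand $\tr(Z-I)-\log\det Z$ in powers of $Z-I$.
\end{proof}

In the next lemma skew-symmetric operators act on tensors as derivations.

\begin{lemma}\label{comm}
For every tensor field $X$,
\begin{equation}\label{Lnabla}
(L\nabla X)_v=\nabla_vLX-\nabla_{Tv}X+2R(e_p,v)\nabla_pX-[A_p,B_{pv}]X .
\end{equation}
In addition,
\begin{align}\label{LR}
(LR)(u,v)={}&-2[B_{pu},B_{pv}]-R(Tu,v)-R(u,Tv)\\
&+[A_p,[A_p,R(u,v)]]+2[R(e_p,u),R(e_p,v)].\nonumber
\end{align}
\end{lemma}

\begin{proof}
The Ricci identity gives
\begin{multline*}
(L\nabla X)_v-\nabla_vLX=\nabla_{\Ric_\mu v}X+2R(e_p,v)\nabla_pX\\
+\bigl((\nabla_pR)(e_p,v)+R(\nabla\Phi,v)\bigr)X .
\end{multline*}
Here $(\nabla_pR)(e_p,v)=-[B_{pp},A_v]-[A_p,B_{pv}]$ and $B_{pp}=\nabla^2\Phi=I-A_{\nabla\Phi}$. This proves (\ref{Lnabla}).

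For (\ref{LR}), apply $L$ to $-[A_u,A_v]$ and use (\ref{LA}) together with the identity
$$
\partial^2[U,V]=[\partial^2U,V]+[U,\partial^2V]+2[\partial U,\partial V]
$$
for the derivations $\partial=[A_p,\cdot\,]$.
\end{proof}

\section{The remainder term}

Let $M\ge M_0$, where $M_0\ge15$ is a sufficiently large universal constant. Put
$$
b_k=b_k(M)=27M^{k-3}\,\frac{k!}{k^4},\qquad k\ge3 .
$$
Then $b_3=2$ and $\frac25kMb_k\le b_{k+1}\le kMb_k$.

\begin{lemma}\label{major}
Assume that $\|X_i\|\le b_i$ for $3\le i\le k$ at some point. Then at this point
$$
\|LX_k\|\le Ck^2Mb_k .
$$
If also $|\nabla_vX_i|\le\sigma b_i$ for $3\le i\le k$, then $|\nabla_vLX_k|\le Ck^2Mb_k\sigma$.
\end{lemma}

\begin{proof}
By the norm of a homogeneous polynomial we mean the norm of its symmetric coefficient tensor. With $\theta=27/M$ we have $\|Y_j\|\le\theta M^j/j^2$ for $1\le j\le k-2$. Let
$$
\varphi(\lambda)=\sum_{j\ge1}\frac{(M\lambda)^j}{j^2}.
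$$
Since $\sum_{i=1}^{j-1}i^{-2}(j-i)^{-2}\le14j^{-2}$, the series $\varphi^m$ is dominated coefficientwise by $14^{m-1}\varphi$.

Consider the part of degree $k$ of the sum over $m$ in Proposition \ref{gen}. As $Z_1=0$, it is a combination of traces of products of at least two of the matrices $Y_1,\dots,Y_{k-2}$. Every factor carries a free index $z$, so Lemma \ref{contr} applies when the factors are contracted one at a time. Hence the norm of this part is at most the coefficient of $\lambda^k$ in $\mathcal F(\theta\varphi)$, where
$$
\mathcal F(u)=\sum_{m\ge2}\bigl(((1+u)^3-1)^m+u^m\bigr).
$$
This power series converges near zero, has non-negative coefficients and starts with $u^2$. For large $M_0$ the coefficient in question is therefore at most $C\theta^2M^k/k^2$. Multiplication by $k!$ gives $Ck^2Mb_k$.

The other terms of $LX_k$ are $2X_k$ and $k$ contractions of $X_k$ with $T$. They contribute at most $(k+2)b_k$.

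For the second claim, apply the Leibniz rule and measure the differentiated factor in the Hilbert-Schmidt norm. This replaces $\mathcal F(u)$ by $\sigma u\mathcal F'(u)$, which obeys the same estimate. For the terms with $T$, use $|\nabla_vT|\le2|B_v|\le2\sigma$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{deriv}.}
Fix $N$. By Lemma \ref{finite} there is a least $M\ge M_0$ such that $\sup_\Omega\|X_k\|\le b_k$ for $3\le k\le N$. It suffices to bound $M$ by a universal constant, so assume $M>M_0$.

Then $\sup_\Omega\|X_{k+1}\|=b_{k+1}$ for some $3\le k<N$. Write $X\xi$ for the contraction of $X$ with a tensor $\xi$ having $p$ indices. By the symmetry of $X_{k+1}$, there is $1\le p\le k-1$ such that $\sup_{|\xi|=1}|X_{k+1}\xi|=b_{k+1}$. Apply Lemma \ref{maxp} to
$$
\Theta(\xi)=\frac{|X_{k+1}\xi|^2}{b_{k+1}^2}+\frac{|X_k\xi|^2}{2b_k^2}.
$$
Its supremum is at least $1$, and the second term is at most $1/2$. So $|X_{k+1}\xi_j|\ge b_{k+1}/2$ for large $j$. By (\ref{nablaX}),
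$$
|(\nabla X_k)\xi_j|\ge\tfrac12b_{k+1}-kb_k\ge(M/5-1)\,kb_k .
$$
Together with Lemma \ref{major} this gives
\begin{align*}
(L\Theta)(\xi_j)&\ge\frac{|(\nabla X_k)\xi_j|^2}{b_k^2}-\frac{2\|LX_{k+1}\|}{b_{k+1}}-\frac{\|LX_k\|}{b_k}\\
&\ge k^2\bigl((M/5-1)^2-CM\bigr).
\end{align*}
Hence $(M/5-1)^2\le CM$, and $M\le C$. \qed

\medskip
We now compare the derivatives in a direction $v$ with $T(v,v)$, starting from the lowest order.

\begin{lemma}\label{first}
There is a universal constant $\Lambda$ such that $\Sigma\le\Lambda T$.
\end{lemma}

\begin{proof}
We have $\|R\|\le2$, and $\|B\|\le C$ by Theorem \ref{deriv} and (\ref{nablaX}). Take $X=A$ in (\ref{Lnabla}) and use (\ref{LA}). Every term of $(LB)_v$, and by (\ref{LR}) every term of $(LR)_v$, is a contraction of one of $B_v$, $R_v$, $Tv$ with tensors of bounded norm. Lemma \ref{contr} gives
$$
|(LB)_v|+|(LR)_v|\le C\bigl(|B_v|+|R_v|+|Tv|\bigr).
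$$
As $|Tv|^2\le T(v,v)$, it follows that $L\Sigma\ge-\Lambda(\Sigma+T)$ with a universal $\Lambda\ge3$. By (\ref{LT}),
$$
L(\Sigma-\Lambda T)\ge\Lambda\Sigma-3\Lambda T\ge\Lambda(\Sigma-\Lambda T).
$$
Now Lemma \ref{maxp} shows that $\Sigma-\Lambda T\le0$.
\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
Let $M_1\ge M_0$ be a universal constant with $\|X_k\|\le b_k(M_1)$ for all $k\ge3$. Fix $N$ and $\eps>0$, and put
$$
\tau(v)^2=\Lambda\bigl(T(v,v)+\eps|v|^2\bigr).
$$
Then $|B_v|\le\tau(v)$, $|R_v|\le\tau(v)$ and $\tau(Tv)\le\tau(v)$. By (\ref{LT}), $L\tau^2\le2\tau^2$.

Let $M\ge M_1$ be the least number such that
$$
|\nabla_vX_k|\le b_k\tau(v)\qquad\text{for all $v$ and }3\le k\le N .
$$
It exists by Lemma \ref{finite}, since for $k=3$ the inequality holds for every $M$. Assume $M>M_1$. Then $\sup_v|\nabla_vX_{k+1}|/\tau(v)=b_{k+1}$ for some $3\le k<N$.

We need two estimates. By (\ref{nablaX}), $\|\nabla X_i\|\le b_{i+1}+ib_i$. So (\ref{Lnabla}) and Lemmas \ref{contr} and \ref{major} give
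\begin{equation}\label{e1}
|(L\nabla X_i)_v|\le Ci^2Mb_i\,\tau(v),\qquad 3\le i\le N .
\end{equation}
Next, $\nabla_p\nabla_vX_k=\nabla_v\nabla_pX_k+R(e_p,v)X_k$. Differentiating (\ref{nablaX}) along $v$, we get
\begin{equation}\label{e2}
\Bigl(\sum_p|\nabla_p\nabla_vX_k|^2\Bigr)^{1/2}\ge|\nabla_vX_{k+1}|-3kb_k\tau(v).
\end{equation}
The three error terms come from $B_v*X_k$, $A*\nabla_vX_k$ and $R_v*X_k$.

Put
$$
\Theta(v)=\frac{|\nabla_vX_{k+1}|^2}{b_{k+1}^2}+\frac{|\nabla_vX_k|^2}{2b_k^2},\qquad s=\sup\frac{\Theta}{\tau^2}\in[1,\tfrac32].
$$
The supremum of $\Theta-s\tau^2$ over unit vectors is zero. Let $v_j$ be given by Lemma \ref{maxp} for this form. Since $\tau(v_j)$ is bounded away from zero, $\Theta(v_j)/\tau(v_j)^2\to s$. Hence $|\nabla_{v_j}X_{k+1}|\ge\frac12b_{k+1}\tau(v_j)$ for large $j$. By (\ref{e1}) and (\ref{e2}),
$$
\bigl(L(\Theta-s\tau^2)\bigr)(v_j)\ge k^2\tau(v_j)^2\bigl((M/5-3)^2-CM\bigr).
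$$
Therefore $M\le C$, independently of $N$ and $\eps$. Letting $\eps\to0$, we obtain
$$
|\nabla_vX_k|^2\le C^k(k!)^2\,T(v,v),\qquad k\ge3 .
$$
For small $c$, the theorem follows by summation and Lemma \ref{first}. \qed

\begin{remark}\label{opt}
The potential of $(-\pi/2,\pi/2)$ is $-\log\cos x$. For a unit vector $v$ at the origin, $\Ric_\mu(v,v)=-1$, while for odd $k$
$$
|\nabla_vX_k|=\Phi^{(k+1)}(0)\ge k!\,(2/\pi)^{k+1}.
$$
So for these $k$ the coefficient in Theorem \ref{main} cannot exceed $(\pi/2)^{2k+2}/(k!)^2$. Products give the same example in every dimension.
\end{remark}

For the orthant, $\|X_k\|=(k-1)!$. We do not know whether this is the largest possible value for $k\ge4$. At order four we can prove the following part of such a statement.

\begin{proposition}\label{quartic}
For every proper convex domain, $X_4(v,v,v,v)\le6|v|^4$.
\end{proposition}

\begin{proof}
Let $\Theta(v)=X_4(v,v,v,v)/6$. Suppose that $v$ maximizes $\Theta$ on the unit sphere of its fiber, with value $\lambda\ge1$. At $z=v$ we then have $Y_2v=3\lambda v$. Let $s_i\in[0,1]$ be the eigenvalues of $A_v^2$, and let $v_i$ be the coordinates of $v$ in an orthonormal eigenbasis. The part of degree four of Proposition \ref{gen} gives
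$$
(L\Theta)(v)=-2\lambda+\sum_i(4\lambda s_i-2s_i^2)+2|Z_2|^2 .
$$
The terms of the sum are non-negative, and $|Z_2|^2\ge|Z_2v|^2=9\sum_iv_i^2(\lambda-s_i)^2$. Thus
$$
(L\Theta)(v)\ge-2\lambda+\sum_iv_i^2\bigl(2\lambda^2+16(\lambda-s_i)^2\bigr)\ge2\lambda(\lambda-1).
$$
Lemma \ref{maxp} completes the proof.
\end{proof}

\section{Strict negativity of $\Ric_\mu$}

The first paragraph of the proof is Hamilton's constant rank argument \cite{Ham}. The same argument, followed by a splitting into eigenspaces, is used in \cite{Tam} for cocompact affine spheres.

\medskip
\noindent{\bf Proof of Theorem \ref{null}.}
Let $\sigma_i\ge0$ be the sum of the $i$ smallest eigenvalues of $T$. Extend eigenvectors at a point by parallel transport. By (\ref{LT}), $\sigma_i$ is touched from above at that point by a smooth function $f$ with $Lf\le2f$ there. By the strong maximum principle for viscosity supersolutions, $\sigma_i$ vanishes everywhere or nowhere. Hence $\ker T$ is a smooth bundle, of rank $m$, say. For a section $v$ we have $(\nabla_pT)v=-T\nabla_pv$, and so
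$$
0=L[T(v,v)]=(LT)(v,v)-2T(\nabla_pv,\nabla_pv).
$$
Since $(LT)(v,v)\le0$, the bundle $\ker T$ is parallel.

By Lemma \ref{first}, $B_v=0$ and $R_v=0$ for $v\in\ker T$. So $\ker T$ is flat. As $\Omega$ is simply connected, $\ker T$ is spanned by an $m$-dimensional space $\mathcal V$ of parallel fields. For $v\in\mathcal V$,
$$
D_uv=-A_vu,\qquad D_u(A_v)=B_{uv}-[A_u,A_v]=0 .
$$
Thus $A_v$ is a constant matrix and $v$ is an affine vector field.

The matrices $A_v$, $v\in\mathcal V$, commute, and they are symmetric with respect to $h(x)$ for every $x$. Let $\RR^n=V_0\oplus\dots\oplus V_l$ be the decomposition into joint eigenspaces, where $V_0$ is the common kernel and may be trivial. These spaces are $h$-orthogonal everywhere. By the convexity of $\Omega$, the function $\Phi$ is a sum of smooth functions on the projections $\Omega_i\subset V_i$ of $\Omega$. Since $\Phi$ blows up at $\partial\Omega$, we get $\Omega=\Omega_0\times\dots\times\Omega_l$.

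For $i\ge1$, some $A_v$ has a non-zero eigenvalue on $V_i$. The parallel field $v$ is complete, because $h$ is. Its flow acts on $\Omega_i$ by all dilations about a point, so $\Omega_i$ is a cone. The map $v\mapsto A_v$ is injective, since $|A_v|=|v|$, and $A_v$ is determined by its eigenvalues on $V_1,\dots,V_l$. Therefore $m\le l\le m(\Omega)$.

Conversely, the potential of a product is the sum of the potentials of the factors, by uniqueness. For the same reason, the potential of a $d$-dimensional cone satisfies $\Phi(\lambda x)=\Phi(x)-d\log\lambda$. The Euler field $\xi$ of a conical factor thus has $|\xi|^2=d$, and $-A_\xi$ is the projection onto this factor. Hence $T(\xi,\xi)=0$, and so $m\ge m(\Omega)$. \qed

\subsection{Affine spheres}
If $\Omega$ is a cone, then $\nabla^2\Phi=0$ and $\Ric=\Ric_\mu$ \cite[Lemma 5.2]{KK1}. The metric is the product of a line and a level set of $\Phi$. The level set is the affine sphere, with a multiple of its affine metric. By Theorem \ref{null} its Ricci tensor has nullity $m(\Omega)-1$. This proves Corollary \ref{sphere}.

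\section{The elliptic equation}

In this section $\alpha=1$ and $n=3$. This suffices for Theorem \ref{counter}, since multiplying $K$ by a cube replaces $h$ by a product metric. We rely on two known facts.

\begin{enumerate}
\item[(A)] For a convex body with barycenter at the origin, the solution exists, is smooth and is unique up to translation \cite{BB,CEK}. If the bodies converge in the Hausdorff metric, then suitably translated solutions converge locally uniformly \cite[Proposition 2.1]{Kl}.
\item[(B)] Suppose that convex solutions of $\det D^2u_j=f_j(x,u_j)$ converge locally uniformly to a smooth function with positive definite Hessian, and that $f_j$ converge smoothly to a positive function. Then $u_j$ converge in $C^\infty_{loc}$, by Caffarelli's interior estimates \cite{Caf} and the Schauder estimates.
\end{enumerate}

The difference of two solutions satisfies a linear equation. Hence, in the situation of (B), locally bounded normalized differences subconverge in $C^\infty_{loc}$ to a solution of the linearized equation. To control them at infinity we use the following inequality.

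\begin{lemma}\label{touch}
Let $h>0$ and $H$ be symmetric forms on $\RR^3$, let $\omega$ be a covector, and let $b,q,\delta>0$ with $b\delta\le1/2$. Assume that
$$
h+\delta H>0,\qquad|\log\det(I+\delta h^{-1}H)|\le\delta q,
$$
and that $H$ or $-H$ is at most $bh-\omega\otimes\omega$. Then $|\omega|_h^2\le(q+6b)e^{\delta(q+6b)}$.
\end{lemma}

\begin{proof}
In the first case the concavity of $\log\det$ gives $-q\le3b-|\omega|_h^2$. In the second case $(1-b\delta)^3(1+\delta|\omega|_h^2)\le e^{\delta q}$, so that $\delta|\omega|_h^2\le e^{\delta(q+6b)}-1$.
\end{proof}

\subsection{The pyramid}
For $x=(x_0,x_1,x_2)$ put
$$
z_i=\tanh\frac{x_i}2,\qquad r=e^s=\frac{e^{x_0}}{\bigl((1-z_1^2)(1-z_2^2)\bigr)^{1/3}},\qquad t=\frac r{1+r}.
$$
Then $ds=dx_0+\frac13(z_1dx_1+z_2dx_2)$. Define
$$
F^0=4\log(1+r),\qquad\Phi^0=F^0-3x_0+\log\tfrac9{16}.
$$
Direct differentiation gives
\begin{gather*}
D\Phi^0=\bigl(4t-3,\ \tfrac43tz_1,\ \tfrac43tz_2\bigr),\\
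h=D^2\Phi^0=4t(1-t)\,ds^2+\tfrac23t\sum_{i=1,2}(1-z_i^2)\,dx_i^2,\\
\det D^2\Phi^0=\tfrac{16}9t^3(1-t)(1-z_1^2)(1-z_2^2)=e^{-\Phi^0}.
\end{gather*}
So $\Phi^0$ is the solution for the pyramid
$$
K_0=\{y:\ 3|y_1|,\,3|y_2|\le y_0+3\le4\}
$$
with apex $p=(-3,0,0)$. Its minimum is attained at $x_*=(\log3,0,0)$, and $\Phi^0\ge1$. Moreover,
\begin{equation}\label{grad}
1+|d\Phi^0|_h^2=1+\frac{(4t-3)^2}{4t(1-t)}+\frac3{2t}\sum_i\frac{z_i^2}{1-z_i^2}\ge c\,e^{\Phi^0/6}.
\end{equation}

In the coordinates $(t,z)$ we have $\mu=\frac{64}9t^2dt\,dz$, and the operator $L=(\Phi^0)^{ij}\partial_i\partial_j$ is given by
$$
4L=t^{-2}\partial_t\bigl(t^3(1-t)\partial_t\bigr)+\frac3t\,\mathcal J,\qquad
\mathcal J=\frac12\sum_i\partial_{z_i}\bigl((1-z_i^2)\partial_{z_i}\bigr).
$$
Let $P_j$ be the Legendre polynomials. The products $P_j(z_1)P_k(z_2)$ are eigenfunctions of $-\mathcal J$ with eigenvalues $\lambda=\frac12(j(j+1)+k(k+1))$.

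Suppose that $Lw+w=0$ and that $w$ is bounded when $t$ stays in a compact subset of $(0,1)$. Then the coefficients $f_{jk}(t)=\int wP_j(z_1)P_k(z_2)\,dz$ satisfy
\begin{equation}\label{ode}
\bigl(t^3(1-t)f'\bigr)'+(4t^2-3\lambda t)f=0 .
\end{equation}
To justify the integration by parts in $z$, insert cut-offs $\chi(x_i/N)$; the errors are $O(1/N)$.

Both endpoints are regular singular points of (\ref{ode}). A solution bounded near $1$ is analytic there. A solution bounded near $0$ is a multiple of $t^{\gamma_\lambda}(1+O(t))$, where $\gamma_\lambda=\sqrt{1+3\lambda}-1$.

We call a function even if it is invariant under $(x_1,x_2)\mapsto(-x_1,-x_2)$. For such functions only even $j+k$ occur. The function $1$ has exponent $0$, the function $z_1z_2$ has exponent
$$
\gamma:=\sqrt7-1\in(\tfrac32,\tfrac95),
$$
and all the other exponents are at least $\sqrt{10}-1>2$.

\subsection{Folding the base}
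For small $\eps>0$, the set $K_0\cap\{y_0+\eps|y_1+y_2|\le1\}$ is a polytope with five vertices. Its barycenter is $(O(\eps),0,0)$. Let $K_\eps$ be its dilate about $p$ with barycenter at the origin. Then
\begin{equation}\label{sandwich}
(1-C_0\eps)(K_0-p)\subset K_\eps-p\subset(1+C_0\eps)(K_0-p).
\end{equation}
For a solution $\Phi^\eps$ associated with $K_\eps$, put
$$
F^\eps=\Phi^\eps+3x_0-\log\tfrac9{16},\qquad\cE_\eps(\rho)=\sup_{r\le\rho}|F^\eps-F^0| .
$$
The function $F^\eps$ increases with $x_0$. So its infimum over $\{r\le\rho\}$ does not depend on $\rho$.

\begin{proposition}\label{fold}
Along a sequence $\eps\to0$ there are even solutions $\Phi^\eps$ with $\inf F^\eps=0$, and numbers $\delta=\delta_\eps\to0$, such that
$$
\cE_\eps(1)\le C\delta,\qquad\liminf_{\eps\to0}\frac{\cE_\eps(\rho)}\delta\ge c\rho^\gamma\quad\text{for all small }\rho .
$$
\end{proposition}

\begin{proof}
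{\it Step 1: a global bound.} First choose $\Phi^\eps$ with its minimum at $x_*$. It is even by uniqueness. Put
$$
v=\Phi^\eps-\Phi^0,\qquad\delta=\eps+\sup\frac{|v|}{\Phi^0},\qquad w_\eps=\frac v\delta .
$$
For fixed $x$, the quotient $(\Phi^\eps(\lambda x)-\Phi^\eps(0))/\lambda$ increases to the support function of $K_\eps$ as $\lambda\to\infty$. Together with (A) and (\ref{sandwich}) this shows that $\delta\to0$, and that $|v|\le C_0\eps F^0+o(|x|)$ at infinity.

Hence, for $0<\kappa<1$ and either sign, the function
$$
\pm w_\eps-C_0\frac\eps\delta F^0-\kappa\Phi^0+\frac12e^{-\Phi^0/12}
$$
attains its maximum. At the maximum point,
$$
\pm D^2w_\eps\le(C_0+2)h-\tfrac1{288}e^{-\Phi^0/12}\,d\Phi^0\otimes d\Phi^0 .
$$
Also $\log\det(I+\delta h^{-1}D^2w_\eps)=-\delta w_\eps$ and $|w_\eps|\le\Phi^0$. By Lemma \ref{touch} and (\ref{grad}), $e^{\Phi^0/12}\le C\Phi^0e^{\delta\Phi^0}$ at this point. For small $\eps$ it therefore lies in a fixed compact set $Q$. Letting $\kappa\to0$, we get
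\begin{equation}\label{global}
|w_\eps|\le C_0\frac\eps\delta F^0+\max_Q|w_\eps|+\frac12 .
\end{equation}
In particular $\cE_\eps(1)\le C\delta$. Dividing (\ref{global}) by $\Phi^0$ and recalling the definition of $\delta$, we also get
\begin{equation}\label{nontriv}
\frac12\le C\frac\eps\delta+\max_Q|w_\eps| .
\end{equation}

{\it Step 2: $\delta$ is comparable to $\eps$.} Pass to a subsequence such that $\eps/\delta\to\sigma\in[0,1]$ and $w_\eps\to w$ in $C^\infty_{loc}$. The function $w$ is even, and
$$
Lw+w=0,\qquad Dw(x_*)=0,\qquad|w|\le C_0\sigma F^0+C .
$$

Suppose $\sigma=0$. Then $w$ is bounded, and $w\not\equiv0$ by (\ref{nontriv}). For $\lambda\ge2$, write a bounded solution of (\ref{ode}) as $f=tq$. Then
$$
\bigl(t^5(1-t)q'\bigr)'=3(\lambda-1)t^3q .
$$
Multiply by $q$ and integrate over $(0,1)$. The boundary terms vanish, so $q=0$. For $\lambda=0$ the bounded solutions are the multiples of $4t-3$. Thus $w$ is such a multiple, and $Dw(x_*)=0$ forces $w=0$. This contradiction shows that $\sigma>0$.

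{\it Step 3: the coefficient of $z_1z_2$.} Let $\mathcal I(\Psi)=\int\Psi_1\Psi_2e^{-\Psi}dx$, where subscripts denote derivatives. Then $\mathcal I(\Phi^0)=0$, and by a change of variables
$$
\mathcal I(\Phi^\eps)=\int_{K_\eps}y_1y_2\,dy=-c_0\eps+O(\eps^2),
$$
where $c_0=\int_{[-4/3,4/3]^2}|y_1+y_2|\,y_1y_2\,dy_1dy_2>0$. On the other hand, differentiating along $\Psi=\Phi^0+\vartheta v$ and integrating by parts gives
$$
\frac{\mathcal I(\Phi^\eps)}\delta=\int_0^1\!\!\int_{\RR^3}w_\eps\,(\Psi_1\Psi_2-2\Psi_{12})\,e^{-\Psi}\,dx\,d\vartheta .
$$
The functions $\Psi$ are convex and uniformly Lipschitz. So the integrals of $|\Psi_{12}|\le\Psi_{00}+\Psi_{11}+\Psi_{22}$ over unit balls are uniformly bounded. Since $\Psi\ge\Phi^0/2\ge c|x|$ and $|w_\eps|\le\Phi^0$, the tails of the integral are uniformly small. In the limit,
$$
-c_0\sigma=\int w\,\Bigl(\tfrac{16}9t^2-\tfrac89t(1-t)\Bigr)z_1z_2\,d\mu .
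$$
Hence $f_{11}\not\equiv0$. As $f_{11}$ is bounded near $0$, we have $|f_{11}(t)|\ge ct^\gamma$ for small $t$. This gives the lower bound for $\cE_\eps$.

{\it Step 4: normalization.} Since $\inf F^0=0$, we have $|\inf F^\eps|\le C\delta$. Replace $\Phi^\eps(x)$ by $\Phi^\eps(x_0+\frac13\inf F^\eps,x_1,x_2)$, so that the infimum becomes zero. This changes $w_\eps$ by a uniformly bounded function. Along a subsequence it changes $w$ by a multiple of $\partial_0\Phi^0=4t-3$. The coefficient $f_{11}$ is unaffected, so both bounds persist.
\end{proof}

\subsection{Behavior at the apex}
We follow the term $z_1z_2$ down to the apex by a compactness argument. Iterations of this type near conical points of K\"ahler-Einstein metrics appear in \cite{HS,CS}.

The rescaled functions $F^\eps_\rho(x)=\rho^{-1}F^\eps(x_0+\log\rho,x_1,x_2)$ satisfy
$$
\det D^2F^\eps_\rho=\tfrac{16}9e^{3x_0-\rho F^\eps_\rho}.
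$$
As $\rho\to0$, the functions $F^0_\rho=\frac4\rho\log(1+\rho r)$ tend to $4r$. Their Hessians are
$$
h_\rho=\frac{4r}{(1+\rho r)^2}\,ds^2+\frac{2r}{3(1+\rho r)}\sum_i(1-z_i^2)\,dx_i^2 .
$$
Using $dx_0=ds-\frac13\sum_iz_idx_i$, we find
\begin{equation}\label{dx0}
|dx_0|^2_{h_\rho}\ge\frac1{6r}\max_i\frac1{1-z_i^2}\ge\frac16e^{-x_0}.
\end{equation}
From now on $\eps$ ranges over the sequence in Proposition \ref{fold}.

\begin{lemma}\label{blow}
Let $\eps_j$ be arbitrary, let $\rho_j\to0$, and suppose that $0<\delta_j:=\cE_{\eps_j}(\rho_j)/\rho_j\to0$. Put $w_j=(F^{\eps_j}_{\rho_j}-F^0_{\rho_j})/\delta_j$. Then a subsequence of $w_j$ converges in $C^\infty_{loc}(\{r<1\})$ to a function $w$ with $\tr(h_0^{-1}D^2w)=0$. Moreover,
$$
w=a\,r^\gamma z_1z_2+O(r^2)\quad(r\le\tfrac12),\qquad|a|\le C,
$$
and this expansion can be differentiated in $s$ and $z$. For each $0<\theta\le1/4$,
$$
\frac{\cE_{\eps_j}(\theta\rho_j)}{\cE_{\eps_j}(\rho_j)}=|a|\theta^\gamma+O(\theta^2)+o(1)\qquad(j\to\infty).
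$$
The implied constants in $O(r^2)$ and $O(\theta^2)$ are universal.
\end{lemma}

\begin{proof}
We have $|w_j|\le1$ on $\{r\le1\}$ and
$$
\log\det(I+\delta_jh_{\rho_j}^{-1}D^2w_j)=-\rho_j\delta_jw_j .
$$
By (B), a subsequence converges to an even function $w$ with $|w|\le1$ and
$$
4r\tr(h_0^{-1}D^2w)=(\partial_s^2+2\partial_s+3\mathcal J)w=0 .
$$
The Legendre coefficients of $w$ are bounded, so they are uniformly bounded multiples of $r^{\gamma_\lambda}$. The exponents grow linearly with the degree. Summing the series, we get
$$
w=a_0+a\,r^\gamma z_1z_2+O(r^2),
$$
and termwise differentiation is allowed.

We claim that for $\theta<\theta'\le1/2$ and either sign,
\begin{equation}\label{unif}
\limsup_j\ \sup_{r\le\theta}(\pm w_j)\le\sup_{r\le\theta'}(\pm w).
\end{equation}
Let $\chi(s)$ be a smooth non-decreasing function equal to $0$ for $r\le\theta$ and to $2$ for $r\ge\theta'$. Then $D^2\chi\le bh_{\rho_j}$, where $b$ depends only on $\theta,\theta'$. For $\eta,\kappa>0$ consider
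$$
u=\pm w_j-\chi+\eta e^{x_0/2}+\kappa x_0\qquad\text{on }\{r\le\theta'\}.
$$
On this set $x_0<0$, and the subsets where $x_0$ is bounded below are relatively compact. So $u$ attains its maximum.

If the maximum is attained where $r=\theta'$, it is at most $-1+\eta$. Otherwise, at the maximum point,
$$
\pm D^2w_j\le bh_{\rho_j}-\tfrac\eta4e^{x_0/2}dx_0\otimes dx_0 .
$$
For large $j$, Lemma \ref{touch} and (\ref{dx0}) confine this point to a compact set independent of $j$ and $\kappa$. On that set $w_j\to w$ uniformly. In both cases $\max u\le\sup_{r\le\theta'}(\pm w)+\eta+o(1)$. Let $\kappa\to0$, then $j\to\infty$, then $\eta\to0$. This proves (\ref{unif}).

Both $F^{\eps_j}_{\rho_j}$ and $F^0_{\rho_j}$ have infimum zero on $\{r\le\theta\}$. Hence $\sup_{r\le\theta}(\pm w_j)\ge0$ for both signs. Taking $\theta'$ small in (\ref{unif}), we conclude that $a_0=0$.

Finally, the quotient in the statement equals $\sup_{r\le\theta}|w_j|$. The upper bound follows from (\ref{unif}) as $\theta'\downarrow\theta$. The lower bound follows from the local convergence.
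\end{proof}

\medskip
\noindent{\bf Proof of Theorem \ref{counter}.}
Put $\beta=9/5$, so that $3/2<\gamma<\beta<2$. Fix a sufficiently small universal $\theta>0$. We claim that there is $\rho_0\in(0,1)$ with the following property. Whenever $\rho\le\rho_0$ and $0<\cE_\eps(\rho)\le\rho_0\rho$,
\begin{enumerate}
\item[(i)] $\cE_\eps(\theta\rho)\le\theta^{3/2}\cE_\eps(\rho)$;
\item[(ii)] if $\cE_\eps(\theta\rho)\ge\theta^\beta\cE_\eps(\rho)$, then $\cE_\eps(\theta^2\rho)\ge\theta^\beta\cE_\eps(\theta\rho)$.
\end{enumerate}
Otherwise we apply Lemma \ref{blow} to a sequence of counterexamples. Property (i) holds for large $j$, because $C\theta^\gamma+C\theta^2<\theta^{3/2}$. The hypothesis of (ii) gives
\begin{equation}\label{alow}
|a|\theta^\gamma\ge\theta^\beta-C\theta^2\ge\tfrac12\theta^\beta .
\end{equation}
So at the scales $\theta$ and $\theta^2$, the $O(\cdot)$ error in Lemma \ref{blow} is at most half of the main term. The lower limit of $\cE_{\eps_j}(\theta^2\rho_j)/\cE_{\eps_j}(\theta\rho_j)$ is thus at least $\theta^\gamma/3>\theta^\beta$. This proves the claim.

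Let $\rho_k=\theta^k\rho_0$. Since $\gamma<\beta$, Proposition \ref{fold} allows us to choose first a large $k_0$, and then a small $\eps$, such that
$$
\cE_\eps(\rho_0)\le\rho_0^2,\qquad\cE_\eps(\rho_{k_0})>\theta^{\beta k_0}\cE_\eps(\rho_0).
$$
We fix this $\eps$ and take $K=K_\eps$. The inequality $\cE_\eps(\rho_{k+1})\ge\theta^\beta\cE_\eps(\rho_k)>0$ holds for some $k<k_0$. By (i) the smallness assumption passes from each scale to the next, and by (ii) the inequality holds for all later $k$. Consequently $\delta_k=\cE_\eps(\rho_k)/\rho_k$ satisfies
\begin{equation}\label{rates}
\delta_k\to0,\qquad\delta_k/\rho_k\to\infty .
\end{equation}
Apply Lemma \ref{blow} to this sequence. By (\ref{alow}), the limit $w$ has $a\ne0$.

It remains to compute the curvature. For any Hessian metric $H=D^2F$, the formula $R(u,v)=-[A_u,A_v]$ gives
$$
\mathcal R[F]:=4\Ric(\partial_0,\partial_0)=\tr S^2-D_{S\partial_0}\log\det H,\qquad S=H^{-1}\partial_0H .
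$$
This quantity does not change when $F$ is multiplied by a constant. For $F=4r$ we have $S=I$ and $\log\det H=3x_0+\mathrm{const}$, so $\mathcal R=0$.

We now vary $4r$ in the direction $w$. The variation of $\log\det H$ is zero. The variation of $S$ is $h_0^{-1}D^2(\partial_0w-w)$. It is trace-free, because $\partial_0w$ solves the same linear equation as $w$. Hence the variation of $\mathcal R$ is
\begin{align*}
\dot{\mathcal R}&=-3\bigl\langle d(\partial_0^2w-\partial_0w),dx_0\bigr\rangle_{h_0}\\
&=-\frac3{4r}\bigl(\partial_s-z_1\partial_{z_1}-z_2\partial_{z_2}\bigr)(\partial_s^2-\partial_s)w\\
&=\tfrac34\,a\,\gamma(\gamma-1)(2-\gamma)\,r^{\gamma-1}z_1z_2+O(r).
\end{align*}
Since $a\ne0$ and $1<\gamma<2$, there is a point $x$ with $r<1$ at which $\dot{\mathcal R}(x)>0$. Along the subsequence,
$$
\mathcal R[F^\eps_{\rho_k}](x)=O(\rho_k)+\delta_k\bigl(\dot{\mathcal R}(x)+o(1)\bigr).
$$
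The left-hand side is $4\Ric(\partial_0,\partial_0)$ for the metric $D^2\Phi^\eps$ at the point $(x_0+\log\rho_k,x_1,x_2)$. The squared length of $\partial_0$ at this point is $\rho_k(4r+o(1))$. By (\ref{rates}), the ratio of these two quantities tends to $+\infty$. \qed

\begin{remark}
By (A) and (B), the curvature at a point depends continuously on $K$. So for $n\ge3$, inequality (\ref{conj}) also fails for some smooth strictly convex bodies and for some simple polytopes, whatever constant is placed on its right-hand side.
\end{remark}

\end{document}
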